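\documentclass[11pt]{amsart}

\usepackage{enumerate,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[Quasisymmetric graphs of arbitrary distortion]{Quasisymmetric graphs of arbitrary distortion and reduced quasiconformal maps}
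\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Kovalev and Onninen that every quasisymmetric graph is the image of the real line under a reduced quasiconformal map of the plane. If the projection of the graph is weakly $H$-quasisymmetric, the map can be chosen with dilatation at most $1+C((H-1)^{1/2}+(H-1)^3)$, and this is optimal for all $H>1$ up to the value of $C$. We also characterize the restrictions of reduced quasiconformal maps to a line.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma=\{x+ig(x)\colon x\in\R\}$ be the graph of a continuous function $g\colon\R\to\R$. In the terminology of Kovalev and Onninen~\cite{KO}, $\Gamma$ is a \emph{quasisymmetric graph} if for some homeomorphism $\eta$ of $[0,\infty)$ and all distinct $\zeta,a,b\in\Gamma$
\[
\abs{\re(\zeta-a)}\le\eta\left(\frac{\abs{\zeta-a}}{\abs{\zeta-b}}\right)\abs{\re(\zeta-b)}.
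\]
We measure distortion by a single number $H\ge1$. Call $\Gamma$ an \emph{$H$-graph} if its projection onto $\R$ is weakly $H$-quasisymmetric, that is, if for $\zeta,a,b\in\Gamma$
\begin{equation}\label{H}
\abs{\zeta-a}\le\abs{\zeta-b}\quad\Longrightarrow\quad\abs{\re(\zeta-a)}\le H\abs{\re(\zeta-b)}.
\end{equation}
A quasisymmetric graph is an $H$-graph with $H=\eta(1)$.

\begin{definition}
Let $K\ge1$. We say that $f\colon\C\to\C$ is \emph{reduced $K$-quasiconformal} if it is continuous, nonconstant, of class $W^{1,2}_{\rm loc}$, and
\begin{equation}\label{rqc}
\abs{f_{\bar z}}\le k\re f_z\quad\text{a.e.},\qquad\text{where } k=\frac{K-1}{K+1}.
\end{equation}
\end{definition}

Such maps are homeomorphisms~\cite[Corollary~1.5]{IKO}. They arise in the theory of planar elliptic equations~\cite{AIM} and are much more regular on lines than general quasiconformal maps~\cite{KOvar}. Kovalev and Onninen showed that they take $\R$ onto quasisymmetric graphs or vertical lines, and conjectured that all quasisymmetric graphs are obtained in this way~\cite[Conjecture~1.7]{KO}.

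They proved the conjecture for graphs of small distortion. Their result~\cite[Theorem~1.3]{KO} assumes that $\eta(t)\le t+s$ on $[0,1/s]$ for a sufficiently small $s$, and gives $k\to0$ as $s\to0$. The proof extends the conformal map onto the domain above $\Gamma$ by a formula of Ahlfors--Weill type, and smallness is used to verify~\eqref{rqc} for the extension. The quasisymmetry of Zygmund graphs has recently been used in the study of conformal welding~\cite{MT1,MT2}, but we know of no further progress on the conjecture.

Our aims are the following.
\begin{enumerate}[(I)]
\item Remove the assumption of small distortion.
\item Determine which maps $\R\to\C$ have reduced quasiconformal extensions.
\item Find the optimal dependence of $K$ on $H$.
\end{enumerate}
Throughout, $C$ and $c$ denote positive absolute constants whose values may change. The first aim is met by our main theorem.

\begin{theorem}\label{main}
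Let $H>1$. Every $H$-graph is the image of $\R$ under a reduced $K$-quasiconformal map $\C\to\C$ with
\begin{equation}\label{mainbound}
K\le1+C\bigl((H-1)^{1/2}+(H-1)^3\bigr).
\end{equation}
Consequently, a set is a reduced quasiconformal image of $\R$ if and only if it is a quasisymmetric graph or a vertical line.
\end{theorem}

In the setting of~\cite[Theorem~1.3]{KO} one can take $H=1+s$, so~\eqref{mainbound} supplies the rate $k\le C\sqrt s$.

The main difficulty is the choice of a parameter on $\Gamma$, since $x\mapsto x+ig(x)$ need not have a reduced quasiconformal extension~\cite[Remark~3.1]{KO}. We construct the parameter by real-variable methods, so our map, unlike the one in~\cite{KO}, need not be conformal in a half-plane. The construction applies whenever there is a constant $A$ such that
\begin{equation}\label{A}
\osc_{[a,b]}g\le A(b-a)\qquad\text{if $a<b$ and $g(a)=g(b)$.}
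\end{equation}
Let $A(g)$ be the least such constant. It is finite exactly when $\Gamma$ is a quasiline. The generalized Zygmund class $\Lambda_\mu$ in the next two theorems is recalled in Definition~\ref{zyg}.

\begin{theorem}\label{param}
If $A(g)<\infty$, there is an increasing homeomorphism $u$ of $\R$, with distributional derivative $\mu$, such that $v=g\circ u$ belongs to $\Lambda_\mu$ and $\norm{v}_\mu\le C(1+A(g))$. If $\Gamma$ is an $H$-graph, then $A(g)\le2H$ and $\mu$ is $2H$-doubling.
\end{theorem}

Thus the construction of~\cite[Theorem~1.4]{KO}, which starts from a doubling measure $\mu$ and a function in $\Lambda_\mu$, produces every quasisymmetric graph. Aim~(II) is met by an analogue of the Beurling--Ahlfors theorem~\cite{BA}.

\begin{theorem}\label{ext}
Let $u$ be an increasing homeomorphism of $\R$ whose derivative $\mu$ is $D$-doubling, and let $v\in\Lambda_\mu$ with $\norm{v}_\mu\le M$. Then $u+iv$ has a reduced $K$-quasiconformal extension to $\C$ with
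\[
K\le\bigl(1+C(D-1)\bigr)(1+CM)^2.
\]
\end{theorem}

Apart from the maps $i\lambda z+b$ with $\lambda\in\R$, the conditions on $u$ and $v$ are known to be necessary; see Proposition~\ref{necessary}. For an $H$-graph the last two theorems give
\begin{equation}\label{twopar}
K\le CH(1+A(g))^2,
\end{equation}
which explains the cube in~\eqref{mainbound}. Our final theorem settles~(III) up to an absolute factor in $K-1$.

\begin{theorem}\label{sharp}
For every $H>1$ there is an $H$-graph such that any reduced $K$-quasiconformal map taking $\R$ onto it has
\[
K\ge1+c\bigl((H-1)^{1/2}+(H-1)^3\bigr).
\]
\end{theorem}

\section{Preliminaries}

For an interval $I=[a,b]$ and a function $h$ on it, we write $\abs I=b-a$ and $\Delta_Ih=h(b)-h(a)$. The affine function that coincides with $h$ at $a$ and $b$ is denoted by $h_{ab}$.

\begin{definition}\label{zyg}
Let $\mu$ be a nonatomic Radon measure on $\R$, and let $E',E''$ range over all pairs of adjacent intervals of equal length. The measure is \emph{$D$-doubling} if always $\mu(E')\le D\mu(E'')$. The class $\Lambda_\mu$ consists of the continuous functions $v\colon\R\to\R$ for which there is a constant $M$ such that always
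\[
\abs{\Delta_{E'}v-\Delta_{E''}v}\le M\mu(E'\cup E'').
\]
We write $\norm v_\mu$ for the least $M$.
\end{definition}

Applying the definition at a point where $\abs{v-v_{ab}}$ is largest, as in~\cite[Section~2]{KO}, one gets
\begin{equation}\label{interp}
\max_{[a,b]}\abs{v-v_{ab}}\le\norm v_\mu\,\mu([a,b]).
\end{equation}

\begin{proposition}[{\cite[Proposition~1.6 and its proof]{KO}}]\label{necessary}
Let $f$ be reduced quasiconformal and not of the form $i\lambda z+b$ with $\lambda\in\R$. Then $f(\R)$ is a quasisymmetric graph, $\re f|_\R$ is an increasing homeomorphism with doubling derivative $\mu$, and $\im f|_\R\in\Lambda_\mu$.
\end{proposition}

We use~\eqref{rqc} in a real form. At a point of differentiability of $f$ put
\[
Q_f(e)=\langle Df\,e,e\rangle=\abs e^2\re f_z+\re(f_{\bar z}\,\bar e^2),\qquad e\in\C,
\]
where $\langle\cdot,\cdot\rangle$ is the Euclidean inner product. The extreme values of $Q_f$ on the unit circle are $\re f_z\pm\abs{f_{\bar z}}$. Hence~\eqref{rqc} is equivalent to
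\begin{equation}\label{Q}
0\le Q_f(e)\le KQ_f(e')\qquad\text{whenever }\abs e=\abs{e'}=1.
\end{equation}

Next we record two facts about $A(g)$. Let $s_I=1$ if $\Delta_Ig\ge0$, and $s_I=-1$ otherwise.

\begin{lemma}\label{back}
If $J\subset I$ are intervals, then $s_I\Delta_Jg\ge-A(g)\abs I$.
\end{lemma}

\begin{proof}
Let $I=[a,b]$ and $J=[a',b']$. We may assume $g(a)\le g(b)$ and $g(a')>g(b')$. Then the intervals $g([a,a'])$ and $g([b',b])$ intersect. So $g$ takes equal values at the ends of some interval that contains $J$ and lies in $I$, and~\eqref{A} applies.
\end{proof}

In particular $\osc_Ig\le\abs{\Delta_Ig}+2A(g)\abs I$. Thus~\eqref{A} is equivalent to Ahlfors' three-point condition for $\Gamma$, which characterizes quasilines~\cite{Ah}.

\begin{lemma}\label{AH}
For an $H$-graph we have $A(g)\le2H$. If $H\le11/10$, then also $A(g)\le C(H-1)^{1/2}$.
\end{lemma}

\begin{proof}
Let $g(a)=g(b)$ with $a<b$. We may take this value to be $0$. Suppose that $h=\max_{[a,b]}g=g(x_0)>0$. For $0\le y\le h$ let $\alpha(y)$ be the last point of $[a,x_0]$ where $g=y$, and $\beta(y)$ the first such point of $[x_0,b]$. Then $\alpha$ increases, $\beta$ decreases, and $W=\beta-\alpha$ is positive on $[0,h)$. If $y'=y+W(y)\le h$, then $\beta(y)+iy$ is at least as close to $\alpha(y)+iy$ as $\alpha(y')+iy'$ is. By~\eqref{H},
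\[
y'-y=W(y)\le H\bigl(\alpha(y')-\alpha(y)\bigr)\le H\bigl(W(y)-W(y')\bigr).
\]
Set $y_0=0$, and $y_{j+1}=y_j+W(y_j)$ as long as $y_j<h$. By induction, $y_{j+1}\le y_j+HW(y_j)\le HW(0)$. The sequence either ends at a value $\ge h$ or converges to $h$. Hence $h\le H(b-a)$. The same holds for $-g$, so $A(g)\le2H$.

Now let $H\le11/10$ and $r=(b-a)/4$. The values of $g(x+r)-g(x)$ at $a$, $a+r$, $a+2r$, $a+3r$ add up to zero. So $\Gamma$ has a horizontal chord of length $r$ over a subinterval of $[a,b]$. Continue it in each direction by four consecutive chords of length $r$, and number the nine chords by $j=-4,\dots,4$. By~\eqref{H}, the horizontal projection of the $j$th chord has length between $H^{-\abs j}r$ and $r$. These projections cover $[a,b]$ because $\sum_{j=1}^4H^{-j}\ge3$. Each vertical projection has length at most $r(1-H^{-8})^{1/2}$. By Lemma~\ref{back}, over each chord $g$ stays within $A(g)r$ of that vertical projection. Therefore
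\[
\osc_{[a,b]}g\le2A(g)r+Cr(H-1)^{1/2}.
\]
This gives $A(g)\le\frac12A(g)+C(H-1)^{1/2}$, and $A(g)$ is finite.
\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{param}}

For an interval $I$ put
\[
\sigma_I(x)=x+s_Ig(x),\qquad\ell(I)=\Delta_I\sigma_I=\abs I+\abs{\Delta_Ig}.
\]
If $A(g)\le\eps$, then Lemma~\ref{back} gives
\begin{equation}\label{defect}
0\le\ell(J)-\Delta_J\sigma_I\le2\eps\abs I\qquad\text{for }J\subset I.
\end{equation}
So $\sigma_I$ is a substitute for arclength at the scale of $I$. The following proposition, proved in Section~\ref{construction}, provides one parameter that is nearly proportional to each of these substitutes. It is essential that the error is controlled by $\abs J$, which may be far smaller than $\ell(J)$.

\begin{proposition}\label{key}
There is an absolute constant $\eps_0>0$ with the following property. If $A(g)\le\eps\le\eps_0$, then there is an increasing homeomorphism $T$ of $\R$ such that for every compact interval $J$ and some $\lambda_J>0$
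\begin{equation}\label{keyineq}
\osc_J(\lambda_JT-\sigma_J)\le C\eps\abs J.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{param}]
Let $A=A(g)$ and choose $L>0$ with $A/L\le\eps_0$. Apply Proposition~\ref{key} to $g/L$ with $\eps=A/L$, and put $u=T^{-1}$, $v=g\circ u$. Let $E',E''$ be adjacent intervals of equal length, with union $E$. Since $T$ has equal increments on $u(E')$ and $u(E'')$, we obtain from~\eqref{keyineq} with $J=u(E)$, and from~\eqref{defect}, that
\begin{align}
\abs{\Delta_{E'}v-\Delta_{E''}v}&\le L\abs{\mu(E')-\mu(E'')}+C_1A\mu(E),\label{second}\\
\abs{\Delta_{E''}v}-\abs{\Delta_{E'}v}&\ge L\bigl(\mu(E')-\mu(E'')\bigr)-C_1A\mu(E),\label{balance}
\end{align}
with an absolute constant $C_1$. In particular $\norm v_\mu\le L+C_1A$.

Suppose that $\Gamma$ is an $H$-graph. Write $m=\mu(E')$ and $\mu(E'')=(1-d)m$, and set
\[
d_0=\frac{4C_1A}{L}+\frac8{L^2}.
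\]
If $d\ge d_0$, then the right side of~\eqref{balance} is at least $Ldm/2$, and $(Ld/2)^2\ge2d$. Hence
\[
\mu(E'')^2+(\Delta_{E''}v)^2\ge(1-d)^2m^2+2dm^2+(\Delta_{E'}v)^2\ge\mu(E')^2+(\Delta_{E'}v)^2.
\]
This compares two chords of $\Gamma$ with a common endpoint, so~\eqref{H} yields $\mu(E')\le H\mu(E'')$. We conclude that if $d_0<1$, then $\mu$ is $D$-doubling with
\begin{equation}\label{D}
D=\max\bigl(H,(1-d_0)^{-1}\bigr).
\end{equation}
Take $L=C(1+A)$ with $C$ so large that $A/L\le\eps_0$ and $d_0\le1/2$. Together with Lemma~\ref{AH}, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We use Theorem~\ref{ext}, whose proof in Section~\ref{extension} is independent of the present section. Combined with Theorem~\ref{param}, it gives~\eqref{twopar} and hence $K\le CH^3$.

It remains to prove~\eqref{mainbound} when $\delta=H-1$ is below a small absolute constant. Then $A\le C\delta^{1/2}$ by Lemma~\ref{AH}. In the preceding proof choose $L=\delta^{-1/2}$, so that $A/L\le C\delta\le\eps_0$ and $d_0\le C\delta$. Now~\eqref{D} gives $D\le1+C\delta$, and~\eqref{second} gives
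\[
\norm v_\mu\le L(D-1)+C_1A\le C\delta^{1/2}.
\]
By Theorem~\ref{ext}, $K\le1+C\delta^{1/2}$.

The last assertion of the theorem follows from Proposition~\ref{necessary}, since the maps $i\lambda z+b$ with $\lambda\in\R\setminus\{0\}$ produce exactly the vertical lines.
\end{proof}

\section{Proof of Proposition~\ref{key}}\label{construction}

We distribute the measure $dT$ from large scales to small ones, as is usual for doubling measures~\cite{VK}. The point of the construction is that the density is corrected only where the graph is not steep, and only by Lipschitz functions of $x$. The constant $\eps_0\le1/20$ will be decreased finitely many times.

If $J\subset I$, then $\sigma_I$ has increment at least $-\eps\abs I$ on each component of $I\setminus J$. With~\eqref{defect} this gives
\begin{equation}\label{sub}
\abs{\Delta_J\sigma_I}\le\ell(J)\le\ell(I)+4\eps\abs I\le2\ell(I).
\end{equation}
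We also use Stieltjes integrals of a Lipschitz function $\phi$ against a continuous function $h$. Integration by parts shows that
\begin{equation}\label{parts}
\Abs{\int_I\phi\,dh}\le\Bigl(\max_I\abs\phi+\int_I\abs{\phi'}\Bigr)\osc_Ih.
\end{equation}

\textbf{Step 1: a tree of intervals.} Fix a compact interval $I_0$. Starting from $I_0$, split each interval $I$ into two children at a point where $\sigma_I$ equals the average of its values at the ends of $I$. The endpoints of the resulting intervals are called nodes. By~\eqref{defect}, a child $I'$ of $I$ satisfies
\begin{equation}\label{child}
\tfrac12\ell(I)\le\ell(I')\le\tfrac35\ell(I).
\end{equation}
In particular the nodes are dense in $I_0$.

Call $I$ \emph{active} if it has a child $I'$ with $s_{I'}\ne s_I$. For such a child $s_I\Delta_{I'}g\le0$, so $\abs{I'}\ge\Delta_{I'}\sigma_I=\ell(I)/2$. Applying also Lemma~\ref{back} to both $I$ and $I'$, we get
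\begin{equation}\label{active}
\ell(I)\le2\abs I\qquad\text{and}\qquad\osc_{I'}g\le\eps\abs I.
\end{equation}

\textbf{Step 2: the densities.} We construct positive functions $w_I$ on the intervals of the tree such that
\begin{equation}\label{lip}
\Lip(\log w_I)\le\frac{B\eps}{\ell(I)}
\end{equation}
with an absolute constant $B$, and such that the numbers
\[
\nu(I)=\int_Iw_I\,d\sigma_I
\]
are additive: $\nu(I)$ is the sum of $\nu(I')$ over the two children. We require $B\eps_0\le\log2$. The constants that appear before $B$ is chosen do not depend on~$B$.

Let $w_{I_0}=1$, and suppose that $w_I$ has been defined. If $I$ is not active, its children receive the restrictions of $w_I$, and both requirements hold. If $I$ is active, the children receive the restrictions of
\[
(1+\kappa\chi)\,w_I,\qquad\text{where }\chi(x)=\frac{\dist(x,\partial I)}{\abs I}
\]
and $\kappa\in\R$ is to be found. Additivity amounts to $\kappa X+Y=0$, where
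\[
X=\sum_{I'}\int_{I'}\chi w_I\,d\sigma_{I'},\qquad Y=\sum_{I'}\int_{I'}w_I\,d(\sigma_{I'}-\sigma_I).
\]
In estimating $Y/X$ we may assume $\min w_I=1$. Then $w_I\le2$ and $\int_I\abs{w_I'}\le2$ by~\eqref{lip}. From~\eqref{parts} and~\eqref{active} we get $\abs Y\le C\eps\abs I$. By Lemma~\ref{back}, on each child $I'$ the function $s_{I'}g$ is within $\eps\abs I$ of its running maximum, which is nondecreasing. Thus~\eqref{parts} also yields
\[
X\ge\int_I\chi\,dx-C\eps\abs I\ge\abs I/8.
\]
So $\kappa=-Y/X$ satisfies $\abs\kappa\le C_2\eps$ with an absolute constant $C_2$. By~\eqref{active},
\[
\Lip\log(1+\kappa\chi)\le\frac{2C_2\eps}{\abs I}\le\frac{4C_2\eps}{\ell(I)}.
\]
In view of~\eqref{child}, the children satisfy~\eqref{lip} provided that $\frac35(B+4C_2)\le B$. We take $B=6C_2$.

Since $\chi$ vanishes at the ends of $I$, the value $w_I(a)$ is the same for all intervals $I$ of the tree having a given node $a$ as an endpoint. Denote it by $w(a)$. If $a,b$ are the endpoints of $I$, in either order, then
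\begin{equation}\label{nodes}
\Abs{\frac{w(b)}{w(a)}-1}\le C\eps\frac{\abs I}{\ell(I)},\qquad\Abs{\frac{\nu(I)}{w(a)}-\ell(I)}\le C\eps\abs I.
\end{equation}
The first inequality follows from~\eqref{lip}. For the second, apply~\eqref{parts} to $\phi=w_I/w(a)-1$ and $h=\sigma_I$, and use~\eqref{lip} and~\eqref{sub}.

A child shares an endpoint with its parent, so~\eqref{nodes} and~\eqref{child} give $0<\nu(I')\le\frac23\nu(I)$. Hence there is a continuous, strictly increasing function $T$ on $I_0$ with $\Delta_IT=\nu(I)$ for all $I$ in the tree.

\textbf{Step 3: arbitrary subintervals.} We claim that if $J$ is contained in an interval $I$ of the tree and shares an endpoint $a$ with it, then
\begin{equation}\label{onesided}
\Abs{\frac{\Delta_JT}{w(a)}-\ell(J)}\le C\eps\abs J.
\end{equation}
By symmetry and continuity we may assume that $J=[a,x]$ where $x$ is a node. List the maximal intervals of the tree contained in $J$ from left to right as $I_k=[a_k,a_{k+1}]$, $1\le k\le n$, and put $J_k=[a_k,x]$. For $k<n$ the interval $I_k$ is a left child, and $J_{k+1}$ is a proper initial segment of its sibling. Let $R_k=\Delta_{J_k}T/w(a_k)$ and $R_{n+1}=0$. By~\eqref{sub}, \eqref{child} and~\eqref{nodes}, for $k<n$
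\begin{equation}\label{decay}
\ell(I_{k+1})\le\tfrac34\ell(I_k),\qquad\ell(J_{k+1})\le3\ell(I_k),\qquad R_{k+1}\le3\ell(I_k).
\end{equation}
Consequently, by~\eqref{nodes},
\[
R_k=\frac{\nu(I_k)}{w(a_k)}+\frac{w(a_{k+1})}{w(a_k)}R_{k+1}=\ell(I_k)+R_{k+1}+O(\eps\abs{I_k}).
\]
Summation gives $R_1=\sum_k\ell(I_k)+O(\eps\abs J)$. Since $\ell(J)\le\sum_k\ell(I_k)$, the claim will follow from
\begin{equation}\label{sum}
\sum_k\ell(I_k)\le\ell(J)+C\eps\abs J.
\end{equation}
If $s_J\Delta_{I_k}g\ge0$ for all $k$, the sum equals $\ell(J)$. Otherwise let $j$ be the first index with $s_J\Delta_{I_j}g<0$. For $k<j$ we have $\ell(I_k)=\Delta_{I_k}\sigma_J$, so~\eqref{defect} gives
\[
\sum_{k<j}\ell(I_k)+\ell(J_j)\le\ell(J)+2\eps\abs J.
\]
Also $\ell(I_j)\le2\abs J$ by Lemma~\ref{back}. For $j\le k<n$ we get from~\eqref{defect} and~\eqref{decay}
\[
\ell(I_k)+\ell(J_{k+1})-\ell(J_k)\le4\eps\abs{J_k}\le16\eps\,\ell(I_k)\le32\eps(3/4)^{k-j}\abs J.
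\]
Adding these inequalities proves~\eqref{sum}, and with it~\eqref{onesided}.

Now let $J$ be any subinterval of $I_0$. The smallest interval of the tree containing $J$ is split at a point $a\in J$. For $x\in J$, apply~\eqref{onesided} and~\eqref{defect} to the interval between $a$ and $x$. The result is
\[
\Abs{\frac{T(x)-T(a)}{w(a)}-\bigl(\sigma_J(x)-\sigma_J(a)\bigr)}\le C\eps\abs J.
\]
So~\eqref{keyineq} holds for all $J\subset I_0$. Since $T$ is monotone, we may take $\lambda_J=\ell(J)/\Delta_JT$ at the cost of doubling the constant.

\textbf{Step 4: the whole line.} Let $T_n$ be the function obtained for $I_0=[-n,n]$, normalized affinely so that $T_n(0)=0$ and $T_n(1)=1$. If any interval $J\subset[-n,n]$ is split as in Step~1, then~\eqref{keyineq} shows that each part $J'$ satisfies
\begin{equation}\label{thirds}
\tfrac13\Delta_JT_n\le\Delta_{J'}T_n\le\tfrac23\Delta_JT_n.
\end{equation}
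Fix $r\ge1$ and a tree with root $[-r,r]$, and apply~\eqref{thirds} repeatedly for $n\ge r$. Every subinterval of $[-r,r]$, in particular $[0,1]$, contains an interval of this tree. It follows that the $T_n$ are uniformly bounded and equicontinuous on $[-r,r]$, and that their increments on any fixed subinterval are bounded away from zero. A subsequence therefore converges locally uniformly to a strictly increasing function $T$ satisfying~\eqref{keyineq} and~\eqref{thirds}.

Finally, the point $a$ that splits $[0,b]$ tends to infinity with $b$, because $\ell([0,a])\ge b/2$. As $T(a)\le\frac23T(b)$, the function $T$ is unbounded above. In the same way it is unbounded below. \qed

\section{Proof of Theorem~\ref{ext}}\label{extension}

We first extend $u$ and $iv$ separately to the upper half-plane. Given $z=x+iy$ with $y>0$, and a unit vector $e=e_1+ie_2$, write
\[
\tilde\mu(E)=\frac{\mu(x+yE)}y,\qquad\tilde v(p)=\frac{v(x+yp)}y,\qquad\tau(p)=e_1+pe_2.
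\]
The measure $\tilde\mu$ is $D$-doubling and $\norm{\tilde v}_{\tilde\mu}\le M$. Let $P=[-\sqrt3,\sqrt3]$ and
\[
U(z)=\frac1{\abs P}\int_Pu(x+yp)(1+ip)\,dp.
\]
With a Gaussian in place of the uniform density, this variant of the Beurling--Ahlfors extension appears in~\cite{FKP}; monotone extensions of this kind were studied in~\cite{KOext}. The map $U$ is $C^1$, has boundary values $u$, and satisfies
\begin{equation}\label{QU}
Q_U(e)=\frac1{\abs P}\int_P\tau^2\,d\tilde\mu.
\end{equation}
This identity is immediate for smooth $u$ and follows in general by mollification.

The set $\{p\in P\colon\abs{\tau(p)}\le1/10\}$ is empty or an interval of length at most $\abs P/3$. In the latter case $P$ contains an adjacent interval of the same length. Hence
\[
\frac cD\,\tilde\mu(P)\le\int_P\tau^2\,d\tilde\mu\le C\tilde\mu(P).
\]
Moreover, $\norm u_\mu\le D-1$, and the mean of $\tau^2$ over $P$ is $1$. So~\eqref{interp} and integration by parts give
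\[
\Abs{\int_P\tau^2\,d\tilde\mu-\tilde\mu(P)}\le C(D-1)\tilde\mu(P).
\]
The first estimate for $D\ge2$, and both estimates for $D\le2$, show that $Q_U$ is positive definite and satisfies~\eqref{Q} with a constant $K_U\le1+C(D-1)$.

For large $D$ the form $Q_U$ may be nearly degenerate. To get the optimal bound we need an extension of $iv$ that is controlled by $Q_U$ in each direction separately.

\begin{lemma}\label{V}
There is a smooth map $V$ of the upper half-plane into $\C$, with continuous boundary values $iv$, such that $\abs{Q_V(e)}\le C_0M\,Q_U(e)$ at every point and for every $e$. Here $C_0$ is an absolute constant.
\end{lemma}

We finish the proof of the theorem before proving the lemma. Suppose first that $C_0M\le1/2$. Define a continuous extension of $u+iv$ by
\[
F(z)=\begin{cases}U(z)+V(z),&\im z>0,\\[2pt]
\overline{U(\bar z)-V(\bar z)},&\im z<0.\end{cases}
\]
Off the real axis, $Q_F$ is positive definite and satisfies~\eqref{Q} with
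\[
K=K_U\frac{1+C_0M}{1-C_0M}\le K_U(1+4C_0M).
\]
The function $\langle F,e\rangle$ is strictly increasing along every line of direction $e$. Indeed, on the real axis this is the monotonicity of $u$, and on any other line the derivative is positive except at one point at most. Thus $F$ is injective. Its Jacobian is then integrable on bounded subsets of $\C\setminus\R$, and so is $\abs{DF}^2$ by~\eqref{rqc}. Since $F$ is continuous across $\R$, it belongs to $W^{1,2}_{\rm loc}(\C)$. So $F$ is the required extension.

If $L=2C_0M>1$, let $F$ be the extension of $u+iv/L$ just constructed, and put
\[
f(x+iy)=\re F(x+iLy)+iL\im F(x+iLy).
\]
Then $f$ extends $u+iv$, and $Q_f(e_1+ie_2)=Q_F(e_1+iLe_2)$ at corresponding points. Hence $f$ satisfies~\eqref{Q} with $K=3K_UL^2\le K_U(1+4C_0M)^2$. \qed

\begin{proof}[Proof of Lemma~\ref{V}]
Fix a smooth function $\psi$ supported in $[-1,1]$ with integral $1$, and let $\Psi(p)=\int_p^\infty\psi$. Fix also a smooth function $\phi$ supported in $P$, with $0\le\phi\le1$ and $\phi=1$ on $[-1,1]$. Define
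\[
m=\int\phi^2\,d\tilde\mu,\qquad q=q(z)=\frac1m\int p\,\phi(p)^2\,d\tilde\mu(p).
\]
The barycenter $q$ lies in $P$ and depends smoothly on $z$. Set
\begin{gather*}
G(p,q)=(1+ip)\Psi(p)+(p-q)(2+ip+iq)\psi(p),\\
V(z)=-\int v(x+yp)\,G_{pp}(p,q(z))\,dp.
\end{gather*}
The first term of $G$ gives a convolution operator, similar to those used for ordinary Zygmund functions in~\cite{GS,RC}. The second term adapts the operator to $\mu$. The kernel $G_{pp}$ is bounded, vanishes for $\abs p\ge1$, and has integral $-i$ in $p$. Thus $V$ is smooth and has boundary values $iv$.

\textbf{Step 1: a formula for $Q_V$.} Let $\partial_e$ denote the derivative with respect to $z$ in the direction $e$, and put
\[
\lambda=\tau(q),\qquad\beta=\partial_e(x+yq).
\]
For fixed $\xi\in\R$ and $p=(\xi-x)/y$ we have
\begin{equation}\label{dpq}
y\,\partial_ep=-\tau(p),\qquad y\,\partial_eq=\beta-\lambda.
\end{equation}
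If $v$ is smooth and compactly supported, then $\langle V,e\rangle=-\int v''(\xi)\,y\,n(p,q)\,d\xi$, where
\[
n=\langle G,e\rangle=\tau(p)\Psi(p)+S(p,q)\psi(p),\qquad S=(p-q)\bigl(\tau(p)+\tau(q)\bigr).
\]
Note that $S_p=2\tau(p)$, $S_q=-2\lambda$ and $e_2S=\tau(p)^2-\lambda^2$. By~\eqref{dpq},
\[
\partial_e(yn)=e_2n-\tau(p)n_p+(\beta-\lambda)n_q=(\lambda^2-2\lambda\beta)\psi-\tau(p)S\psi'.
\]
Call this function $h(p)$. Substituting $\tau(p)=\lambda+e_2(p-q)$, we find
\begin{equation}\label{h}
h=(\lambda^2-2\lambda\beta)\psi-\bigl(2\lambda^2(p-q)+3\lambda e_2(p-q)^2+e_2^2(p-q)^3\bigr)\psi'.
\end{equation}
Two integrations by parts now give
\begin{equation}\label{QV}
Q_V(e)=-\int\tilde v(p)\,h''(p)\,dp.
\end{equation}
With $\mu$ fixed, both sides are continuous under locally uniform convergence of $v$. So~\eqref{QV} holds for every continuous $v$.

\textbf{Step 2: the estimate.} If $\theta$ is smooth and supported in an interval $E$, then $\theta''$ annihilates affine functions, and~\eqref{interp} gives
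\begin{equation}\label{bump}
\Abs{\int\tilde v\,\theta''}\le M\tilde\mu(E)\abs E\max\abs{\theta''}.
\end{equation}
We apply this with $E=[-1,1]$ to $\psi$ and to $(p-q)\psi'$. For the remaining terms of~\eqref{h} we use
\begin{equation}\label{moments}
\Abs{\int\tilde v\,\bigl((p-q)^{j+1}\psi'\bigr)''\,dp}\le CM\int_{-1}^1\abs{p-q}^j\,d\tilde\mu,\qquad j=1,2.
\end{equation}
To prove~\eqref{moments}, split $(p-q)^{j+1}\psi'$ by a smooth dyadic partition of unity on $\R\setminus\{q\}$. The pieces are supported in the intervals
\[
E_r^\pm=\{p\in[-1,1]\colon r/2\le\pm(p-q)\le2r\},
\]
where $r$ runs over the integer powers of $2$. Their second derivatives are bounded by $Cr^{j-1}$, so the series of second derivatives converges boundedly off $q$. By~\eqref{bump}, each piece contributes at most $CMr^j\tilde\mu(E_r^\pm)$, and summation yields~\eqref{moments}.

Since $e_2(p-q)=\tau(p)-\lambda$ and $\tilde\mu([-1,1])\le m$, we conclude that
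\[
\abs{Q_V(e)}\le CM\bigl(m\lambda^2+m\beta^2+\Sigma\bigr),\qquad\text{where }\Sigma=\int_P\tau^2\,d\tilde\mu.
\]
As $\tau$ is affine, $m\lambda=\int\tau\phi^2\,d\tilde\mu$. Next, apply $\partial_e$ to the identity
\[
\int(\xi-x-yq)\,\phi\Bigl(\frac{\xi-x}y\Bigr)^2\,d\mu(\xi)=0.
\]
By~\eqref{dpq}, this gives $m\beta=-2\int(p-q)\phi\phi'\tau\,d\tilde\mu$. The Cauchy--Schwarz inequality now shows that $m\lambda^2\le\Sigma$ and $m\beta^2\le C\Sigma$. In view of~\eqref{QU}, the lemma follows.
\end{proof}

\section{Lower bounds for the dilatation}

For $N\ge30$ let $g_N$ be the odd function given by
\[
g_N(x)=\begin{cases}-x,&0\le x\le1,\\ x-2,&1\le x\le5,\\ 3(x/5)^N,&x\ge5.\end{cases}
\]
For $L\ge1$ let $\Gamma_{N,L}$ be the graph of $Lg_N$. It consists of a zigzag with slopes $\pm L$ between two very steep branches.

\begin{proposition}\label{example}
\begin{enumerate}[\upshape(a)]
\item If $L\le N$, then $\Gamma_{N,L}$ is a $16N$-graph.
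\item If a reduced $K$-quasiconformal map takes $\R$ onto $\Gamma_{N,L}$, then $K\ge NL^2/2000$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{sharp}]
For $H\ge480$ use Proposition~\ref{example} with $N=L=H/16$.

For $1<H<480$ take $g(x)=\kappa\abs x$ with $\kappa=(H^2-1)^{1/2}$. Every chord of its graph is at most $H$ times as long as its projection, so~\eqref{H} holds. The graph bounds two sectors with angles $\alpha_\pm=\pi\pm2\arctan\kappa$. If it is the image of $\R$ under a $K$-quasiconformal map $f$, then $K^2\ge\alpha_+/\alpha_-$; this is classical, see~\cite{GH}. Indeed, $z\mapsto f(\overline{f^{-1}(z)})$ is a $K^2$-quasiconformal reflection in the graph. Marking the four boundary points at distances $1$ and $r$ from the vertex turns the sectors into quadrilaterals of moduli $\alpha_\pm^{-1}\log r+O(1)$, and we let $r\to\infty$. Thus $K-1\ge c(H-1)^{1/2}$, which suffices in this range of $H$.
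\end{proof}

Part~(b) of the proposition rests on the following inequality. Its proof uses the integration by parts formula for an Airy stress function from plane elasticity.

\begin{lemma}\label{airy}
Let $f=u+iv$ be reduced $K$-quasiconformal and let $x_0<a<b$ be real. Then
\begin{equation}\label{airyineq}
\Abs{\int_a^b\frac{v-v_{ab}}{x-x_0}\,dx}\le\left(2K\,\frac{b-a}{b-x_0}\,\log\frac{b-x_0}{a-x_0}\right)^{1/2}\bigl(u(b)-u(a)\bigr).
\end{equation}
Moreover, on the real axis $\norm v_\mu\le9\sqrt K$, where $\mu=u'$.
\end{lemma}

\begin{proof}
Mollification preserves~\eqref{Q}, so we may assume that $f$ is smooth. We also take $x_0=0$. Let $\varphi$ solve $\varphi''=-1/x$ with $\varphi(a)=\varphi(b)=0$. On $[a,b]$ we have $\varphi\ge0$ and $\abs{\varphi'}\le\log(b/a)$, whence
\[
\frac{\varphi(x)}x\le\frac{b-a}b\log\frac ba.
\]
Let $\gamma$ be any number greater than the square root in~\eqref{airyineq}, and put
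\[
\chi(x,y)=\varphi(x)-\gamma y+\frac{Ky^2}{2x}.
\]
For $a\le x\le b$ this quadratic in $y$ has two distinct real roots. The smaller root $Y(x)$ is smooth and nonnegative, it vanishes at $a$ and $b$, and $\chi_y(x,Y(x))<0$.

The form $\omega=\chi_y\,du-\chi_x\,dv$ satisfies
\[
\begin{split}
d\omega&=\bigl(\chi_{xy}(u_y+v_x)-\chi_{yy}u_x-\chi_{xx}v_y\bigr)\,dx\wedge dy\\
&=\frac1x\bigl(Q_f(i)-KQ_f(1+iy/x)\bigr)\,dx\wedge dy,
\end{split}
\]
and the coefficient is nonpositive by~\eqref{Q}. Along the graph of $Y$ we have $\chi_x=-Y'\chi_y$, so there $\omega=\chi_y\,Q_f(1+iY')\,dx$, again with a nonpositive coefficient. Green's theorem in the region $0<y<Y(x)$ shows that the integral of $\omega$ over $[a,b]$ is nonpositive. In other words,
\[
\gamma\bigl(u(b)-u(a)\bigr)\ge-\int_a^b\varphi'\,dv=-\int_a^b\varphi'\,d(v-v_{ab})=-\int_a^b\frac{v-v_{ab}}x\,dx.
\]
The same argument for $\overline{f(\bar z)}$ gives the opposite sign, and~\eqref{airyineq} follows.

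Let $m(a,b)$ be the mean of $v-v_{ab}$ over $[a,b]$. Multiplying~\eqref{airyineq} by $b-x_0$ and letting $x_0\to-\infty$, we get $\abs{m(a,b)}\le\sqrt{2K}\,\mu([a,b])$. If $t$ is the midpoint of $[a,b]$, then
\[
v(a)-2v(t)+v(b)=2m(a,t)+2m(t,b)-4m(a,b).
\]
Hence $\norm v_\mu\le6\sqrt{2K}\le9\sqrt K$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{example}]
(a) For $y\ge3L$ let $X(y)=5(y/3L)^{1/N}$. At a smooth point of $\Gamma_{N,L}$ of height $\pm y$, the slope has absolute value $1/\theta(y)$, where
\[
\theta(y)=\frac1L\quad(0\le y<3L),\qquad\theta(y)=\frac{X(y)}{Ny}\quad(y\ge3L).
\]
The function $\theta$ is nonincreasing and at most $1$.

Let $\zeta,a,b\in\Gamma_{N,L}$ with $\abs{\zeta-a}\le\abs{\zeta-b}=r$, and put $y=\abs{\im\zeta}+r$. Either $\abs{\re(\zeta-b)}\ge r/2$, or the arc from $\zeta$ to $b$ crosses a horizontal strip of width $r/2$ contained in $\{\abs{\im z}\le y\}$. In both cases
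\begin{equation}\label{low}
\abs{\re(\zeta-b)}\ge\tfrac12r\,\theta(y).
\end{equation}
If $y<3L$, this gives~\eqref{H} with constant $2L$. If $y\ge3L$, it suffices by~\eqref{low} to show that
\[
\abs{\re(\zeta-a)}\le8rX(y)/y.
\]
For $r\ge y/4$ this holds because $\abs{\re\zeta}$ and $\abs{\re a}$ are at most $X(y)$. For $r<y/4$, the heights of $\zeta$ and $a$ have the same sign and exceed $y/2>L$ in absolute value. So the two points lie on one monotone branch, and $\abs{\re(\zeta-a)}\le r\theta(y/2)\le2rX(y)/y$.

(b) Let $f=u+iv$ be such a map. We may assume $K\le NL^2$. After precomposing $f$ with an increasing real affine map, we have $u(1)=-1$ and $u(2)=1$. Let $b>2$ be the point where $u(b)=10$. Then
\[
v(1)=L,\qquad v(2)=-L,\qquad v(b)=3\cdot2^NL,\qquad\mu([1,b])=11.
\]
By~\eqref{interp} and Lemma~\ref{airy},
\[
\frac{(3\cdot2^N-1)L}{b-1}\le v_{1b}(2)-v(2)\le99\sqrt K\le99L\sqrt N.
\]
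Thus $b\ge2^N/(50\sqrt N)$, and so $\log b\ge N/2$ because $N\ge30$.

For $j=1,2$ let $Z_j=\int_j^b(v-v_{jb})\,dx/x$. Inequality~\eqref{airyineq} with $x_0=0$ gives $\abs{Z_j}\le11(2K\log b)^{1/2}$. On $[1,2]$ we have $v\le L\le v_{1b}$. The affine function $v_{1b}-v_{2b}$ vanishes at $b$ and is at least $2L$ at the point $2$. Therefore
\[
Z_2-Z_1\ge2L\int_2^b\frac{b-x}{b-2}\,\frac{dx}x\ge2L(\log b-2)\ge L\log b.
\]
It follows that $968K\ge L^2\log b\ge NL^2/2$.
\end{proof}

\begin{remark}
The same graphs show that the intermediate estimates have the right order. All horizontal chords of the graph of $g_N$ lie over $[-3,3]$, so $A(Lg_N)\le L$. Hence the order $HA^2$ in~\eqref{twopar} is attained for $H\ge480$ and $1\le A\le H/16$.

Next, Theorem~\ref{param} gives a parametrization $u+iv$ of $\Gamma_{N,1}$ with $D\le32N$ and $\norm v_\mu\le C$. For every $L\ge1$ the map $u+iLv$ parametrizes $\Gamma_{N,L}$. So the order $DM^2$ in Theorem~\ref{ext} cannot be improved when $D$ and $M$ are large.
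\end{remark}

\end{document}
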